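\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pair}[2]{\langle #1 \,|\, #2 \rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Multi-Time PDE for the Airy Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive Wang's third order PDE for the multi-time joint probability of the Airy process directly from two commutators of the extended Airy kernel. The number of times and of intervals is arbitrary, and no $\tau$ function identity, scaling limit or Riemann--Hilbert problem is used. We restore a term that is missing from the original statement for three or more times. The same method proves the PDE for the Dyson Brownian motion.
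\end{abstract}

\section{Introduction}

The Airy process describes the largest particles of the Dyson Brownian motion when the number of particles tends to infinity. It also governs the fluctuations of polynuclear growth \cite{PS02}, \cite{J03} and of the frozen boundary in domino tilings \cite{J05}. At a single time its top particle has the GUE Tracy--Widom distribution, which is expressed through the Painlev\'e II equation \cite{TW94}.

Pr\"ahofer and Spohn \cite{PS02} asked for differential equations at several times. Tracy and Widom \cite{TW03}, \cite{TW04} found systems for auxiliary matrix functions. Adler and van Moerbeke \cite{AvM05} found a single PDE for the logarithm of the $2$-time probability, and Wang \cite{W07} extended it to any number of times. Wang deforms a matrix integral by infinitely many parameters, and combines Virasoro constraints with a two-Toda identity from \cite{AvM99} to get a PDE for $n$ particles. He then expands it in powers of $n^{-1/3}$, where the three leading orders cancel, and passes to the limit. Bertola and Cafasso \cite{BC11} later verified the case of two times and two half-lines by substitution from a $3\times3$ Lax system, without reporting the algebra. Related KP equations were obtained by Quastel and Remenik \cite{QR19} and by Quastel and Rodriguez \cite{QR26}. For the third order equation with any number of times, we know of no earlier derivation other than Wang's.

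This paper works with the Fredholm determinant that defines the Airy probability. A change of variables expresses the required derivatives of its logarithm through a few inner products. These obey two quadratic differentiation rules, and one cross-differentiation gives the PDE. The whole calculation is displayed below, and its length does not depend on the number of times or intervals.

The tools have well-known sources. The basic commutators and the inner products are those of Tracy and Widom \cite{TW94}, \cite{TW03}, \cite{TW04}. Quadratic rules of this kind are standard for Fredholm determinant solutions of KP \cite{PoS88}, \cite{QR19}. Our equation \eqref{eq:V} has the form of a known consequence of the first two KP equations; compare the treatment of one-time gap probabilities in \cite{ACvM11}. What we add is a choice of four operators, $P$, $Q$, $PQ$ and $Q^2$ in Section \ref{sec:airy}, which play the part of the first four KP flows but only move the times and the boundary points. The kernel therefore never has to be deformed.

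After describing the processes we state both PDEs. Section \ref{sec:lemma} proves a differentiation lemma. Sections \ref{sec:dyson} and \ref{sec:airy} apply it to the Dyson Brownian motion and to the Airy process. The proof for the Airy process does not use Section \ref{sec:dyson}.

\subsection{Description of the two processes}

Take times $0=t_0<t_1<\dots<t_m$ and nonempty sets
\[
U^{(l)}=(a^{(l)}_1,a^{(l)}_2)\cup\dots\cup(a^{(l)}_{2r_l-1},a^{(l)}_{2r_l}),
\qquad -\infty\le a^{(l)}_1<\dots<a^{(l)}_{2r_l}\le\infty .
\]
We study the probability that, for each $l=0,\dots,m$, every particle lies in $U^{(l)}$ at time $t_l$. Put $E_l=\R\setminus U^{(l)}$. For a matrix kernel $K=(K_{ij}(x,y))_{i,j=0}^m$, the determinant $\det(I-K)$ is always taken on $L^2(E)=\bigoplus_l L^2(E_l)$.

The stationary Dyson Brownian motion \cite{D62} consists of the eigenvalues of the reversible Markov process on $n\times n$ Hermitian matrices whose stationary and transition densities are proportional to $\exp(-\Tr M^2)$ and $\exp(-\Tr(M-e^{-t}M')^2/(1-e^{-2t}))$. We call its joint probability $\PP_n$; it is positive because these densities are. Let $\varphi_k$ be $e^{-x^2/2}$ times the $k$-th orthonormal Hermite polynomial. The Eynard--Mehta formula (\cite{EM98}; in this form, \cite[Sections I--III]{TW04}) says that
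\begin{equation}\label{eq:hermite}
\PP_n=\det(I-K),\qquad
K_{ij}(x,y)=\begin{cases}
\sum_{k=0}^{n-1}e^{k(t_i-t_j)}\varphi_k(x)\varphi_k(y)& i\ge j,\\[2pt]
-\sum_{k=n}^{\infty}e^{k(t_i-t_j)}\varphi_k(x)\varphi_k(y)& i<j.
\end{cases}
\end{equation}
For $n=0$ the kernel is strictly triangular, and the formula gives $\PP_0=1$.

For the Airy process one requires $a^{(l)}_1=-\infty$ for all $l$, so that each $E_l$ is bounded below. Its joint probability is defined, as in \cite{W07}, by
\begin{equation}\label{eq:airykernel}
\PP=\det(I-K),\qquad
K_{ij}(x,y)=\begin{cases}
\int_0^\infty e^{-z(t_i-t_j)}\Ai(x+z)\Ai(y+z)\,dz& i\ge j,\\[2pt]
-\int_{-\infty}^0 e^{-z(t_i-t_j)}\Ai(x+z)\Ai(y+z)\,dz& i<j.
\end{cases}
\end{equation}
It too is positive; see Remark \ref{rem:positive}.

\subsection{Statement of the results}

With sums over the finite boundary points only, let
\[
D^{l,1}=\sum_i\frac{\partial}{\partial a^{(l)}_i},\qquad
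D^{l,2}=\sum_i a^{(l)}_i\frac{\partial}{\partial a^{(l)}_i}.
\]
We write $\{f,g\}_D=gDf-fDg$ for the Wronskian. Put $c=e^{-t_m}$ and
\begin{align*}
\cA_1&=\sum_{l=0}^m e^{-t_l}D^{l,1},&
\cA_2&=\sum_{l=0}^m e^{-2t_l}D^{l,2}+\sum_{l=1}^m(1-e^{-2t_l})\frac{\partial}{\partial t_l}-c^2,\\
\cB_1&=\sum_{l=0}^m e^{t_l-t_m}D^{l,1},&
\cB_2&=\sum_{l=0}^m e^{2(t_l-t_m)}D^{l,2}+\sum_{l=1}^m(e^{2(t_l-t_m)}-c^2)\frac{\partial}{\partial t_l}-c^2.
\end{align*}

\begin{thm}[Dyson Brownian motion, \cite{W07}]\label{thm:dyson}
For every $n\ge1$, the function $F=\log\PP_n$ satisfies
\begin{equation}\label{eq:dyson}
\cA_1\frac{\cB_2\cA_1F}{\cB_1\cA_1F+2nc}=\cB_1\frac{\cA_2\cB_1F}{\cA_1\cB_1F+2nc},
\end{equation}
and the denominators are positive.
\end{thm}

For the Airy process we use the operators
\[
X_k=\sum_{l=0}^m t_l^kD^{l,1},\qquad Y_k=\sum_{l=0}^m t_l^kD^{l,2},\qquad
T_k=\sum_{l=1}^m t_l^k\frac{\partial}{\partial t_l},
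\]
where $t_0^0=1$. To match the notation of \cite{W07} we also put
\begin{gather*}
\cD=X_0,\qquad \cD_{kL}=\sum_{l=0}^m(t_m-t_l)^kD^{l,1},\qquad \cD_{kR}=X_k,\qquad
\cD_k=\cD_{kL}+(-1)^k\cD_{kR},\\
\cE=Y_0,\qquad \cE_1=t_mY_0-2Y_1,\qquad \cT_1=2T_1,\qquad \cT_2=2t_mT_1-2T_2 .
\end{gather*}

\begin{thm}[Airy process, \cite{W07}]\label{thm:airy}
The function $F=\log\PP$ satisfies
\begin{equation}\label{eq:airy}
X_0^2[T_2+Y_1+X_3]F-X_0X_1[2T_1+Y_0+3X_2]F+2X_1^3F=\{X_0^2F,X_0X_1F\}_{X_0}.
\end{equation}
Equivalently,
\begin{multline}\label{eq:wang}
\cD^2[\cE_1+\cD_3+\cT_2]F-\cD\cD_1[\cE+\cD_2+\cT_1]F-2\cD_{1L}\cD_{1R}\cD_1F\\
+\cD[\cD_{1R}\cD_{2L}-\cD_{1L}\cD_{2R}]F=\{\cD^2F,\cD\cD_1F\}_{\cD}.
\end{multline}
\end{thm}

\begin{remark}
Apart from evident misprints, \eqref{eq:wang} is the equation reached in the last display of \cite[Section 3]{W07}. The statement of Theorem 2 in the arXiv text of \cite{W07} omits the fourth term on the left. That term vanishes for $m=1$, but without it the equation is false for $m\ge2$. Indeed, take $U^{(1)}=(-\infty,v)$ and all other $U^{(l)}=\R$. Then $F(v)$ is the logarithm of the Tracy--Widom distribution function, and the term equals $t_1(t_m-t_1)(t_m-2t_1)F'''(v)$. Since $F$ is nonconstant and tends to $0$ at $+\infty$, it is not a polynomial, so this is not identically zero.
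\end{remark}

For $m=1$ and two half-lines, dividing \eqref{eq:airy} by $t_1$ gives the equation of Adler and van Moerbeke.

\begin{cor}[\cite{AvM05}]
Let $m=1$, $t_1=t$, $U^{(0)}=(-\infty,u)$, $U^{(1)}=(-\infty,v)$ and $D=\partial_u+\partial_v$. Then $F=\log\PP$ satisfies
\[
\Big[(v-u)D\partial_u\partial_v+t[\partial_u^2-\partial_v^2]\partial_t
+t^2[\partial_u-\partial_v]\partial_u\partial_v\Big]F
=\tfrac12\big\{[\partial_u^2-\partial_v^2]F,\,D^2F\big\}_D .
\]
\end{cor}

\subsection{Notation}

The letters $f,g$ denote vectors of $m+1$ functions on $\R$, which may depend on the times but not on the boundary points. The $(i,j)$ entry of the kernel $f\otimes g$ is the $i$-th component of $f$ at $x$ times the $j$-th component of $g$ at $y$.

A differential operator $W$ in $x$ may contain a parameter $t$, which is set equal to $t_l$ on the $l$-th component. We write $gW$ for the formal transpose of $W$ applied to $g$, so that $g\partial_x=-g'$. Likewise $WK$ is $W$ applied to $K_{ij}(x,y)$ in $(i,x)$, and $KW$ is its transpose applied in $(j,y)$. These operations are performed on $\R$, before restriction to $E$, so they produce no boundary terms. The commutator $[W,K]=WK-KW$ obeys the Leibniz rule
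\[
[WW',K]=W[W',K]+[W,K]W'.
\]
Finally, with the inverse taken on $L^2(E)$ and the integral summed over components,
\[
F=\log\det(I-K),\qquad \Gamma=(I-K)^{-1},\qquad \pair gf=\int_E g\,\Gamma f .
\]

\section{Derivatives of the joint probability}\label{sec:lemma}

Fix an open interval $J$ containing every $E_l$: the real line in the Dyson case, and a half-line $(M,\infty)$ in the Airy case. Call a vector or kernel \emph{rapid} if it is smooth in the space variables and the times, and all its derivatives decay faster than any power of the space variables in $J$, locally uniformly in the times.

After a cutoff away from $E$, a rapid kernel is a Schwartz function. It is therefore of trace class, with trace norm bounded by a Schwartz seminorm. Mapping each interval of $E_l$ affinely onto a fixed interval shows that, for rapid $K,f,g$, the functions $F$ and $\pair gf$ are smooth in the times and boundary points wherever $\det(I-K)>0$. For the same reason, the families of kernels in the next proof are differentiable in trace norm.

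We assume that $K_{ij}$ depends on the times only through $\tau=t_i-t_j$, and that a differential operator $H$ in $x$ with polynomial coefficients satisfies
\begin{equation}\label{eq:H}
[H,K]=0,\qquad \partial_\tau K_{ij}=-(HK)_{ij}\quad(i\ne j).
\end{equation}
To an operator $W$ of the following form we attach a vector field $\widehat W$:
\begin{equation}\label{eq:hat}
W=\alpha(t)H+\big(\beta(t)+\gamma(t)x\big)\partial_x+h(t,x),\qquad
\widehat W=\sum_{l=0}^m\big[\beta(t_l)D^{l,1}+\gamma(t_l)D^{l,2}\big]
-\sum_{l=1}^m\alpha(t_l)\frac{\partial}{\partial t_l}.
\end{equation}
Here the coefficients are real and smooth, $\alpha(0)=0$, and $h$ is a polynomial in $x$.

\begin{lemma}\label{lem:diff}
Let $K$ be a rapid kernel satisfying \eqref{eq:H}, with $\det(I-K)>0$. Suppose that $W$ has the form \eqref{eq:hat} and that $[W,K]=-\sum_k f_k\otimes g_k$, a finite sum with $f_k,g_k$ rapid. Then
\begin{equation}\label{eq:dF}
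\widehat WF=\sum_k\pair{g_k}{f_k}.
\end{equation}
If moreover $\alpha\equiv0$, then for all rapid $f,g$,
\begin{equation}\label{eq:dpair}
\widehat W\pair gf=\pair g{Wf}-\pair{gW}f-\sum_k\pair g{f_k}\pair{g_k}f .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove, with no assumption on the rank of $[W,K]$, that
\begin{equation}\label{eq:general}
\widehat WF=-\Tr\big(\Gamma[W,K]\big),\qquad
\widehat W\pair gf=\pair g{Wf}-\pair{gW}f+\int_E g\,\Gamma[W,K]\Gamma f,
\end{equation}
the second identity only for $\alpha\equiv0$. Both are linear in $W$, so we treat its three terms separately. On a fixed set $E$, a variation $\dot K$ of the kernel gives $\dot F=-\Tr(\Gamma\dot K)$ and $\dot\Gamma=\Gamma\dot K\Gamma$.

If $W=\alpha H$, then $\widehat W$ moves only the times. By \eqref{eq:H},
\[
\dot K_{ij}=(\alpha(t_i)-\alpha(t_j))(HK)_{ij}=[W,K]_{ij}.
\]

If $W=\xi\partial_x$ with $\xi=\beta+\gamma x$, then displacing the boundary points by $\epsilon\widehat W$ replaces $E_l$ by its image under $x\mapsto x+\epsilon\xi(t_l,x)$. Use this substitution to return to $E_l$, and absorb its Jacobian into $g$ and into the second variable of $K$. At $\epsilon=0$,
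\[
\dot f=\xi f'=Wf,\qquad \dot g=(\xi g)'=-gW,\qquad
\dot K=\xi\partial_xK+\partial_y(K\xi)=[W,K],
\]
which gives \eqref{eq:general}.

If $W=h$, then $\widehat W=0$. The unitary change $(f,g,K)\mapsto(e^{\mathrm i\epsilon h}f,\ ge^{-\mathrm i\epsilon h},\ e^{\mathrm i\epsilon h}Ke^{-\mathrm i\epsilon h})$ preserves $F$ and $\pair gf$. Differentiating at $\epsilon=0$ shows that the right sides of \eqref{eq:general} vanish too.
\end{proof}

\section{The joint probability for the Dyson Brownian motion}\label{sec:dyson}

Let $K$ be the kernel \eqref{eq:hermite}. It is rapid because each Schwartz seminorm of $\varphi_k$ grows at most polynomially in $k$. It satisfies \eqref{eq:H} with $H=\frac12(\partial_x^2-x^2+1)$, since $H\varphi_k=-k\varphi_k$. Define
\[
\phi_k=e^{kt}\varphi_k,\qquad \psi_k=e^{-kt}\varphi_k,\qquad
A=e^{-t}(\partial_x+x),\qquad B=e^{t}(\partial_x-x).
\]
The ladder relations for Hermite functions read
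\[
A\phi_k=\sqrt{2k}\,\phi_{k-1},\quad B\phi_k=-\sqrt{2k+2}\,\phi_{k+1},\quad
\psi_kA=\sqrt{2k+2}\,\psi_{k+1},\quad \psi_kB=-\sqrt{2k}\,\psi_{k-1}.
\]
The commutators of $A$ and $B$ with either sum in \eqref{eq:hermite} therefore telescope. With $\nu=\sqrt{2n}$,
\begin{equation}\label{eq:AB}
[A,K]=-\nu\,\phi_{n-1}\otimes\psi_n,\qquad [B,K]=-\nu\,\phi_n\otimes\psi_{n-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dyson}]
Let $C=\frac12A^2-H=(e^{-2t}-1)H+e^{-2t}(x\partial_x+x^2)$. Then $\cA_1=\widehat A$, $\cB_1=c\widehat B$ and $\cA_2=\widehat C-c^2$. Since $\widehat Cc=c^3-c$ and $[\widehat C,\widehat B]=\widehat B-2\widehat A$, we have
\begin{equation}\label{eq:order}
\cA_2\cB_1=c\,[\widehat B\widehat C-2\widehat A].
\end{equation}
By \eqref{eq:dF}, \eqref{eq:AB} and the Leibniz rule,
\[
\widehat AF=\nu\pair{\psi_n}{\phi_{n-1}},\qquad
\widehat CF=\frac\nu2\big(\pair{\psi_n}{A\phi_{n-1}}+\pair{\psi_nA}{\phi_{n-1}}\big).
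\]
Changing $n$ by one changes $K$ by a kernel of rank one, so
\[
p:=1+\pair{\psi_{n-1}}{\phi_{n-1}}=\frac{\PP_{n-1}}{\PP_n},\qquad
q:=1-\pair{\psi_n}{\phi_n}=\frac{\PP_{n+1}}{\PP_n}.
\]
Write $r=\pair{\psi_{n-1}}{A\phi_{n-1}}$ and $s=\pair{\psi_nA}{\phi_n}$. Formula \eqref{eq:dpair} and the ladder relations give
\begin{gather*}
\widehat Ap=r-p\widehat AF,\qquad \widehat Aq=s-q\widehat AF,\qquad
\widehat B\pair{\psi_n}{\phi_{n-1}}=\nu(pq-1),\\
\widehat B\pair{\psi_n}{A\phi_{n-1}}=\nu qr-(2n-2)\pair{\psi_n}{\phi_{n-1}},\\
\widehat B\pair{\psi_nA}{\phi_{n-1}}=-\nu ps+(2n+2)\pair{\psi_n}{\phi_{n-1}}.
\end{gather*}
Hence $\widehat B\widehat AF+2n=2npq>0$ and $\widehat B\widehat CF-2\widehat AF=n(qr-ps)=n\{p,q\}_{\widehat A}$. As $\cA_1$ and $\cB_1$ commute, \eqref{eq:order} now yields
\begin{equation}\label{eq:ratio}
\frac{\cA_2\cB_1F}{\cA_1\cB_1F+2nc}=\frac12\cA_1\log\frac{\PP_{n-1}}{\PP_{n+1}}.
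\end{equation}
The time reversal $(t_l,U^{(l)})\mapsto(t_m-t_{m-l},U^{(m-l)})$ preserves every $\PP_k$, and it exchanges $\cA_1$ with $\cB_1$ and $\cA_2$ with $\cB_2$. So \eqref{eq:ratio} also holds with $\cA$ and $\cB$ exchanged, and both sides of \eqref{eq:dyson} equal $\frac12\cA_1\cB_1\log(\PP_{n-1}/\PP_{n+1})$.
\end{proof}

Identity \eqref{eq:ratio} is the form taken here by the two-Toda identity of \cite{AvM99}, and the elimination of $\PP_{n\pm1}$ in the last step comes from that paper.

\section{The joint probability for the Airy process}\label{sec:airy}

Let $K$ be the kernel \eqref{eq:airykernel}, and choose $\delta>0$ with $2\delta<t_l-t_{l-1}$ for all $l$. The standard asymptotics of the Airy function give $|\Ai^{(k)}(x)|\le C_ke^{-\delta\operatorname{Re}x}$ in the strip $|\operatorname{Im}x|\le1$. So each integrand in \eqref{eq:airykernel}, and each of its derivatives, is bounded by $e^{-\delta(x+y)}$ times a function of $z$ that decays exponentially on the half-line of integration. In particular $K$ is rapid.

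\begin{remark}\label{rem:positive}
Let $G(a)$ be the value of $\PP$ when all $U^{(l)}=(-\infty,a)$. By the same bound, its Fredholm series is real analytic in $a$ and tends to $1$ as $a\to\infty$. As a distribution function, $G$ could vanish at a point only by vanishing on a half-line, which analyticity excludes. For general $U^{(l)}$ we then have $\PP\ge G(a)>0$ when $a$ is sufficiently negative.
\end{remark}

Define
\[
H=\partial_x^2-x,\qquad P=\partial_x-t,\qquad Q=P^2-H=-2t\partial_x+x+t^2 .
\]
Since $H\Ai(x+z)=z\Ai(x+z)$, condition \eqref{eq:H} holds. Let $f_0=g_0$ be the vector with all components $\Ai$. On the integrand of \eqref{eq:airykernel}, the operator $\partial_x+\partial_y-t_i+t_j$ acts as $\partial_z$. In both cases of \eqref{eq:airykernel} it follows that
\begin{equation}\label{eq:PK}
[P,K]=-f_0\otimes g_0 .
\end{equation}

The four operators $W_1=P$, $W_2=Q$, $W_3=PQ$, $W_4=Q^2$ all have the form \eqref{eq:hat}. Indeed, up to multiplication by polynomials,
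\[
PQ\equiv-2tH+(x+3t^2)\partial_x,\qquad Q^2\equiv4t^2H-4(tx+t^3)\partial_x ,
\]
where $\equiv$ means that the term $h$ is omitted. Their vector fields $V_k=\widehat W_k$ are thus
\begin{equation}\label{eq:fields}
V_1=X_0,\qquad V_2=-2X_1,\qquad V_3=2T_1+Y_0+3X_2,\qquad V_4=-4[T_2+Y_1+X_3].
\end{equation}
Note that $V_1$ and $V_2$ commute. For $a,b\ge0$ put
\[
f_a=P^af_0,\qquad g_b=g_0P^b,\qquad w_{ab}=\pair{g_b}{f_a},
\]
and read terms with a negative index as zero.

\begin{lemma}\label{lem:rules}
We have
\begin{align}
V_kF&=\sum_{a+b=k-1}w_{ab}\qquad(k=1,2,3,4),\label{eq:VF}\\
V_1w_{ab}&=w_{a+1,b}-w_{a,b+1}-w_{a0}w_{0b},\label{eq:V1}\\
V_2w_{ab}&=w_{a+2,b}-w_{a,b+2}-w_{a0}w_{1b}-w_{a1}w_{0b}-a\,w_{a-1,b}-b\,w_{a,b-1}.\label{eq:V2}
\end{align}
\end{lemma}

\begin{proof}
From $Hf_0=0$, $g_0H=0$ and $[H,P]=1$ we get $Hf_a=af_{a-1}$ and $g_bH=-bg_{b-1}$. Therefore
\[
Qf_a=f_{a+2}-af_{a-1},\qquad g_bQ=g_{b+2}+bg_{b-1}.
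\]
The Leibniz rule, \eqref{eq:PK} and $[H,K]=0$ now give
\begin{align*}
-[Q,K]&=f_1\otimes g_0+f_0\otimes g_1,\\
-[PQ,K]&=f_2\otimes g_0+f_1\otimes g_1+f_0\otimes g_2,\\
-[Q^2,K]&=(f_3-f_0)\otimes g_0+f_2\otimes g_1+f_1\otimes g_2+f_0\otimes(g_3+g_0).
\end{align*}
Thus $[W_k,K]=-\sum_{a+b=k-1}f_a\otimes g_b$ for $k=1,\dots,4$. Formula \eqref{eq:dF} gives \eqref{eq:VF}, and \eqref{eq:dpair} with $W=P$ and $W=Q$ gives \eqref{eq:V1} and \eqref{eq:V2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:airy}]
Write $w=w_{00}=V_1F$, $\sigma=w_{10}+w_{01}=V_2F$ and $d=w_{10}-w_{01}$. We claim that
\begin{equation}\label{eq:key}
V_1V_{k+2}F-V_2V_{k+1}F=\{w,d\}_{V_k}+V_k(2F-w_{11}),\qquad k=1,2.
\end{equation}
By Lemma \ref{lem:rules},
\begin{align*}
V_1w&=d-w^2,& V_1d&=w_{20}-2w_{11}+w_{02}-wd,\\
V_2w&=w_{20}-w_{02}-\sigma w,& V_2d&=w_{30}-w_{21}-w_{12}+w_{03}-\sigma d,
\end{align*}
so that
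\begin{align*}
\{w,d\}_{V_1}&=d^2-w(w_{20}-2w_{11}+w_{02}),\\
\{w,d\}_{V_2}&=d(w_{20}-w_{02})-w(w_{30}-w_{21}-w_{12}+w_{03}).
\end{align*}
The same lemma gives
\begin{align*}
V_1(V_3F+w_{11})&=w_{30}+w_{21}-w_{12}-w_{03}-w(w_{20}+w_{02})-2w_{10}w_{01},\\
V_2V_2F&=w_{30}+w_{21}-w_{12}-w_{03}-2ww_{11}-w_{10}^2-w_{01}^2-2w,\\[4pt]
V_1V_4F&=w_{40}-w_{04}-w(w_{30}+w_{03})-w_{20}w_{01}-w_{10}w_{02},\\
V_2(V_3F-w_{11})&=w_{40}-w_{04}-w(w_{21}+w_{12})-w_{20}w_{10}-w_{01}w_{02}-2\sigma .
\end{align*}
The first line minus the second is $\{w,d\}_{V_1}+2w$, and the third minus the fourth is $\{w,d\}_{V_2}+2\sigma$. This proves \eqref{eq:key}.

Apply $V_1$ to the case $k=2$ of \eqref{eq:key}, apply $V_2$ to the case $k=1$, and subtract. Since $V_1$ and $V_2$ commute, $2F-w_{11}$ drops out and the right side is $2(V_1d\cdot V_2w-V_2d\cdot V_1w)$. Substitute $d=V_1w+w^2$. The contributions of $w^2$ cancel, and $w=V_1F$, so
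\begin{equation}\label{eq:V}
[V_1^2V_4-2V_1V_2V_3+V_2^3]F=2\{V_1^2F,V_1V_2F\}_{V_1}.
\end{equation}
By \eqref{eq:fields}, this is \eqref{eq:airy} multiplied by $-4$.

It remains to rewrite the result as \eqref{eq:wang}. The $X_k$ commute with each other and with multiplication by $t_m$, and
\begin{gather*}
\cD_{1L}=t_mX_0-X_1,\qquad \cD_{2L}=t_m^2X_0-2t_mX_1+X_2,\\
\cD_{3L}=t_m^3X_0-3t_m^2X_1+3t_mX_2-X_3 .
\end{gather*}
Let $\Lambda$ be the left side of \eqref{eq:airy}. On expanding, the fourth term of \eqref{eq:wang} is
\[
R=X_0\big[t_m^2X_0X_1-t_mX_0X_2-2t_mX_1^2+2X_1X_2\big]F,
\]
while the first three add up to $-2\Lambda-R$. The right side of \eqref{eq:wang} is $-2\{X_0^2F,X_0X_1F\}_{X_0}$. Hence \eqref{eq:wang} is \eqref{eq:airy} multiplied by $-2$.
\end{proof}

\end{document}
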